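# Allowed order parameters and power-law clustering in the stacked triangular Ising antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest-neighbor Ising antiferromagnet on a stacked triangular lattice is treated rigorously at all positive temperatures and exchange constants. Every periodic equilibrium state is proved to be a mixture of pure phases with three-sublattice symmetry, so that only a twelve-element subgroup of $O(2)$ can be broken. This is the restriction on which the argument for $XY$ universality rests. Correlations in each of these phases are proved to decay at least as a power of distance, uniformly through the critical region. The values of the critical exponents are not derived.

---

The ordering of the Ising antiferromagnet on a stacked triangular lattice (STL) has a long history of dispute. Berker *et al.* [1] assumed an order parameter at the corners of the Brillouin zone and predicted $XY$ criticality. Heinonen and Petschek [2] proposed tricritical behavior caused by a competing period-two order, and Bunker *et al.* [3] proposed a new universality class. The simulations of Plumer and Mailhot [4] favored $XY$ exponents. That conclusion is now generally accepted [5], and the $XY$ exponents are known precisely [6]. Which symmetries the STL model can break has nevertheless been inferred only from approximations and simulations. At low temperature the Landau description has itself been questioned [7], and states with irregularly frozen chains have been reported [8]. Here the possible broken symmetries are restricted rigorously at every temperature, and a power-law bound on correlations is proved which holds also at a critical point.

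For Ising ferromagnets, the invariant states can be classified by means of correlation inequalities [9], and critical correlations are controlled by the infrared bound [10]. Frustration removes the first tool. The usual proof of the second works in the STL model only along the $c$-axis, since every mirror of the triangular lattice passes through sites.

The closest rigorous results concern other lattices. Reflection positivity has recently been used to exclude stripe order in frustrated square-lattice quantum magnets [11]. Reflection positivity of infinite-volume states, and constraints on their periods, have been obtained for cubic $O(N)$ ferromagnets [12]. We know of no corresponding result for the STL model. The obstacle is that its transfer matrix between vertical planes is singular: two opposite alternating rows exert the same field on the next row. We invert this matrix up to a remainder, which is a disorder line of Kadanoff–Ceva type [13], and prove that any interlayer coupling makes the remainder exponentially small.

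The sites are the integer combinations of $a_1=(1,0,0)$, $a_2=(\frac12,\frac{\sqrt3}2,0)$ and $e=(0,0,1)$. The Boltzmann weight is

$$\exp\Big(-K\sum_{\langle pq\rangle_\perp}\sigma_p\sigma_q+K'\sum_{\langle pq\rangle_\parallel}\sigma_p\sigma_q\Big),\qquad 0<K,K'<\infty . \tag{1}$$

Reference [4] has $K=K'=1/T$. A *wall* is a vertical plane containing a row of nearest neighbors. A *midplane* lies halfway between two adjacent layers. Let $N$ be the group generated by the reflections in walls, layers and midplanes. Its translations $\tau_x$ form the lattice $\Gamma$ spanned by $n_1=2a_2-a_1$, $n_2=2a_1-a_2$ and $e$.

The wall reflections generate a group acting simply transitively on the triangles of a layer. Hence $N$ consists of the lattice symmetries that preserve each of the sublattices $A,B,C$. The full symmetry group, including spin reversal, has quotient $S_3\times Z_2=D_6$ by $N$. This quotient acts on $\Psi=m_A+e^{2\pi i/3}m_B+e^{4\pi i/3}m_C$ as the symmetry group of a hexagon.

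A Gibbs state is *periodic* if it is invariant under a finite-index group of translations. This includes all limits of systems with periodic boundary conditions. A *pure phase* is an extremal Gibbs state [14]. An observable has *range* $r$ if it depends only on spins within distance $r$ of the origin. Constants $c,C,C_r$ are positive and may change from line to line. They, and the exponents below, are uniform for $(K,K')$ in compact subsets of $(0,\infty)^2$.

**Theorem 1.** *Every periodic Gibbs state of (1) is a mixture of pure phases, each invariant under $N$.*

**Theorem 2.** *For each $r$ there is $a>0$ with the following property. Let $\mu$ be a periodic pure phase, and let $F$ have range $r$ with $|F|\le1$. If $|H|\le1$ and $H$ depends only on spins beyond a wall or layer at distance $d$ from the origin, then*

$$|\mu(FH)-\mu(F)\mu(H)|\le C_r\,d^{-a}. \tag{2}$$

*The connected structure factor of $F$ has a density, bounded by $C_r/\sin^2(\omega/2)$, where $\omega$ is the axial wave number.*

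In particular, the connected two-spin function is at most $C|p-q|^{-a}$.

The proofs begin on the torus with periods $La_1,Ln_1,Le$, where $L$ is a large multiple of 6. Its averages are written $\langle\cdot\rangle_L$. On the torus only walls parallel to $a_1$ are used. Conclusions about Gibbs states extend to the other walls by rotation.

Boundary conditions change energies by a surface term. Thus, for every Gibbs state $\mu$, every $H>0$ of range $\rho\ge1$, and large $L$, Jensen's inequality gives

$$\mu(\ln H)\le\ln\mu(H)\le C\rho^2+\ln\langle H\rangle_L . \tag{3}$$

The following use of this comparison is taken from Refs. [15].

**Lemma 1.** *Let $G\ge0$ be local. Suppose that, for some integer $R$ and every finite $X\subset R\Gamma$, we have $\langle\prod_{x\in X}\tau_xG\rangle_L\le b^{|X|}$ for large $L$. Then $\mu(G)\le b$ in every periodic Gibbs state.*

*Proof.* Replace $R$ by a multiple so that $\mu$ is $R\Gamma$-invariant. Apply (3) to $\prod(1+t\tau_xG)$, with $t>0$ and $x\in R\Gamma$ in a growing ball. This gives $\mu(\ln(1+tG))\le\ln(1+tb)$. Divide by $t$ and let $t\downarrow0$. ∎

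Let $\Pi$ be a wall or layer, and let $S\subset\Pi$ be finite. Write $\sigma^S$ for the configuration with $S$ reversed. Let $W_S^\pm$ be the factor by which this reversal multiplies the weight of the bonds joining $\Pi$ to the next plane on the side $\pm$.

A *current* for $\Pi$ is a finite sum

$$D=\sum_i f_i\,(W^+_{S_i}-W^-_{S_i}),\qquad \|D\|_*=2\sum_i\|f_i\|_\infty\,e^{(6K+2K')|S_i|},$$

where the $f_i$ are real local functions of the spins in $\Pi$. The size $\|D\|_*$ refers to the given representation and bounds $|D|$. A current for a midplane is any real local function of the two adjacent layers that is odd under their exchange. Its size is defined in the next proof.

Currents are *separated* if they belong to parallel planes of one type and the sets of sites they involve are at mutual distances greater than 2.

**Lemma 2.** *For separated currents and real $t_i$,*

$$\Big\langle\prod_i(1+t_iD_i)\Big\rangle_L\le\prod_i\big(1+t_i^2\|D_i\|_*^2\big)^{1/2}.$$

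*Proof.* For walls or layers, the partition function $Z$ is the trace of an alternating product of $V=U^{1/2}AU^{1/2}$ and $V^\top$. The diagonal matrix $U$ contains the bonds within a plane, and $A$ contains those between planes. If there are $m$ factors, then $Z=\|V\|_m^m$ in the Schatten norm.

Multiplying the weight by $fW_S^+$ replaces the configuration $s$ of $\Pi$ by $s^S$ in the bonds on the $+$ side. It therefore inserts, between two transfer matrices, the matrix with nonzero entries

$$O(s,s^S)=f(s)\,[U(s)/U(s^S)]^{1/2}. \tag{4}$$

Likewise $fW_S^-$ inserts $O^\top$. A current thus inserts a real antisymmetric matrix $X$ with $\|X\|\le\|D\|_*$. Separated currents in the same plane insert the product of their commuting matrices. Since $\|1+tX\|=(1+t^2\|X\|^2)^{1/2}$, Hölder's inequality for traces proves the claim.

Between layers, $A$ is a tensor product of positive definite $2\times2$ matrices. A midplane current replaces $A$ by $A^{1/2}XA^{1/2}$, where $X$ is antisymmetric and acts only on the columns involved in $D$. Set $\|D\|_*=\max(\|X\|,\|D\|_\infty)$ and apply Hölder's inequality with $Z=\|U^{1/2}A^{1/2}\|_{2L}^{2L}$. ∎

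Two consequences will be needed. Fix a current $D$, put $\Lambda=\|D\|_*$, and choose $R$ so that its translates by $R\Gamma$ are separated. For an arbitrary Gibbs state take $t_x=\mu(\tau_xD)/(3\Lambda^2)$. Lemma 2, Eq. (3) and the inequality $\ln(1+y)\ge y-y^2$ for $|y|\le\frac13$ give

$$\sum_{x\in R\Gamma,\ |x|\le\rho}\mu(\tau_xD)^2\le C_D\,\rho^2\qquad(\rho\ge1), \tag{5}$$

with $C_D$ independent of $\mu$.

For a periodic state and separated translates $D_i$ of $D$, apply Lemma 1 to $\prod_i(1+tc_iD_i)$ with $t$ small. Adding the bounds for $\pm t$ and comparing terms of order $t^2$ gives

$$\sum_{i\ne j}c_ic_j\,\mu(D_iD_j)\le\Lambda^2\sum_ic_i^2 . \tag{6}$$

We turn to the disorder lines. A *string* of length $\ell$ is a factor $W_S^\pm$ for a wall, where $S$ consists of $\ell$ consecutive sites in one row. It reverses the sign of $2\ell$ consecutive bonds of the zigzag between two rows.

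**Lemma 3.** *There is $c_0>0$ such that, if strings $W_i$ of lengths $\ell_i$ have no sites in common and no two lie in adjacent layers, then*

$$\Big\langle\prod_iW_i\Big\rangle_L\le\prod_i e^{2K-c_0\ell_i}.$$

*Proof.* Consider a layer containing $n$ strings of total length $\ell$. Let $P=-K\sum\sigma_p\sigma_q$, summed over their bonds. With $U$ and $A$ the layer matrices, put

$$U_g=Ue^{(g-1)P},\qquad \phi(g)=L^{-1}\ln\operatorname{Tr}(U_gA)^L .$$

The strings change $U_1$ into $U_{-1}$ in one layer, whereas $\phi(g)$ describes a change in all layers.

First we show that

$$\phi(-1)\le\phi(1)+2Kn. \tag{7}$$

Write $e^{L\phi(-1)}$ as the trace of a product of $2L$ wall-to-wall matrices $V_y$. It is at most $\prod_y\|V_y\|_{2L}$. Suppose that strip $y$ contains $n_y$ strings. Then $\|V_y\|_{2L}^{2L}$ is the partition function in which the reversed bonds of that strip are reflected into every strip.

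In this partition function, reverse the spins in all mirror images of the sets $S$, in all layers. This restores every zigzag bond and changes no axial bond. It reverses only the $2n_yL^2$ bonds along the rows at the ends of these sets. Hence $\|V_y\|_{2L}^{2L}\le e^{4Kn_yL^2}Z$, and (7) follows.

Next, $L\phi''(g)$ is the variance of the sum of $P$ over all layers. The lattice is three-colorable, so the copies of the sets $S$ contain at least $\ell L/3$ mutually nonadjacent sites. Given all other spins, these spins are independent, and each has variance at least $c$ when $|g|\le1$. Each enters the sum with coefficient $-K(t+t')$, where $t,t'$ are its neighbors on the string. A single spin reversal changes the weight by a bounded factor, so $t=t'$ has probability at least $c$.

It follows that $\phi''\ge c_1\ell$ on $[-1,1]$. Together with (7), for $0\le\delta\le1$ this gives

$$\phi(1-\delta)+\phi(\delta-1)\le2\phi(1)+2Kn-c_1\delta\ell . \tag{8}$$

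Now put $Y=\frac12A^{-1/2}PA^{1/2}$ and $\Xi(\delta)=e^{\delta Y}e^{-\delta Y^\top}$. Then

$$U_1^{1/2}AU_{-1}^{1/2}=\big(U_{1-\delta}^{1/2}A^{1/2}\big)\,\Xi(\delta)\,\big(A^{1/2}U_{\delta-1}^{1/2}\big),$$

$$\Xi'=\big(Y-e^{\delta Y}Y^\top e^{-\delta Y}\big)\,\Xi .$$

The matrix $Y$ is a sum of $2\ell$ commuting two-site terms of bounded norm. The transpose of each term commutes with all but at most three of them. Therefore $\|e^{\delta Y}Y^\top e^{-\delta Y}-Y^\top\|\le C\delta\ell$. As $Y-Y^\top$ is antisymmetric, integration gives $\|\Xi(\delta)\|\le e^{C_1\delta^2\ell}$.

Hölder's inequality and (8) now yield

$$\ln\big\|U_1^{1/2}AU_{-1}^{1/2}\big\|_L\le\phi(1)+Kn-\big(\tfrac12c_1\delta-C_1\delta^2\big)\ell .$$

Fix $\delta$ so that the last bracket is positive, and call its value $c_0/2$.

Finally, apply Hölder's inequality to the $L$ layer-to-layer factors of $Z\langle\prod W_i\rangle_L$. Each layer containing strings contributes two factors of the kind just estimated. Every other factor has norm $e^{\phi(1)}$, and $Z=e^{L\phi(1)}$. ∎

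By Lemma 1, every periodic Gibbs state satisfies

$$\mu(W)\le Ce^{-c_0\ell},\qquad\mu(WW')\le Ce^{-c_0(\ell+\ell')}, \tag{9}$$

where $W,W'$ are parallel strings at least two layers apart.

These bounds permit the inversion mentioned above. Let $\Omega_S$ be the factor by which reversing $S$ multiplies the full weight. Write $F\simeq G$ if $F-G$ is a finite sum of terms $H(\sigma)-H(\sigma^S)\Omega_S(\sigma)$ with $H$ local. Such a term has mean zero in every Gibbs state, even after multiplication by a function independent of the spins in $S$.

**Lemma 4.** *Let $F$ have range $r$ with $|F|\le1$, and let $\Pi$ be a wall within distance $r$ of the origin. For every $\lambda\ge1$,*

$$F\simeq\sum_if_iW^-_{S_i}+E,\qquad |E|\le\sum_jb_jW_j,\qquad\sum_jb_je^{-c_0\ell_j}\le C_re^{-\lambda}. \tag{10}$$

*Here $S_i\subset\Pi$, the $f_i$ depend only on spins in $\Pi$, $b_j\ge0$, and the $W_j$ are strings of length $\ell_j$ parallel to $\Pi$. If $F$ is odd under reflection in $\Pi$, then $F\simeq D+E$, with such an error $E$ and a current of size $\|D\|_*\le e^{C_r\lambda}$. All terms, including those implicit in $\simeq$, lie in layers within $C_r$ of the origin.*

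*For a layer $\Pi$, the same statements hold with $E=0$ and with ranges and sizes at most $C_r$. The statement about odd $F$ also holds in this form for midplanes.*

*Proof.* Number the planes parallel to $\Pi$, with $\Pi$ numbered zero. Let $t_0,t_1,\dots$ be consecutive spins in a row of wall $m$. Let $s_j$ be the spin in wall $m-1$ adjacent to $t_{j-1}$ and $t_j$, and put $w_j=e^{2Ks_j(t_{j-1}+t_j)}$. Checking the cases $t_{j-1}=\pm t_j$ shows that

$$t_{j-1}+t_jw_j=\coth(2K)\,s_j(w_j-1).$$

With $W_{[j]}=w_1\cdots w_j$ and $W_{[0]}=1$, iteration gives

$$t_0=\coth(2K)\sum_{j=1}^{\ell}(-1)^{j-1}s_j\big(W_{[j]}-W_{[j-1]}\big)+(-1)^\ell\,t_\ell W_{[\ell]} . \tag{11}$$

We remove the highest wall $m$ on which $F$ depends, one row at a time. Expand in monomials of the spins of the row. Apply (11) to the leftmost spin of a monomial, stopping at its next spin, so that the last term simplifies by $t_\ell^2=1$. Every resulting term has fewer spins of this row, and later applications use disjoint sets of sites $s_j$. If a single spin remains, apply (11) with a large $\ell$ and put the last term into $E$.

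When all rows of the wall have been treated, we have a sum of terms $fW_S^+$, where $S$ lies in wall $m-1$ and $f$ depends only on walls below $m$. Moreover,

$$fW_S^+\simeq f(\sigma^S)\,\Omega_S/W_S^+ , \tag{12}$$

and the right side does not depend on wall $m$. Remove all positive walls in this way. Then remove the negative walls from below, omitting (12) at the last step. This produces the form (10).

It remains to count. There are at most $C_r$ walls to remove, and each passage through (12) adds at most two layers. Thus at most $C_r$ rows ever occur.

Suppose that, before a row is treated, the expression involves sites within distance $h\ge\lambda$ of the origin and has $\sum\|f\|_\infty\le e^h$. Initially $h=\lambda+r$ suffices. At most $C_rh$ sites are involved, so the expansion and the short applications of (11) cost a factor at most $e^{C_rh}$. The new error is therefore bounded by strings of length $\ell$ with total coefficient at most $e^{C_rh}$, independently of $\ell$.

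Take $\ell$ to be a sufficiently large multiple of $h$. The contribution to the last sum in (10) is then at most $e^{-\lambda}$, and the new expression satisfies the same conditions with $h$ replaced by $C_rh$. Step (12) also changes $h$ by at most such a factor. The number of steps is bounded, so $h\le C_r\lambda$ at the end.

If $\theta$ is the reflection in $\Pi$ and $F=\frac12(F-\theta F)$, subtract the mirror image of (10) to obtain the current.

For layers, replace (11) by the exact identity $\sigma_{p+e}=\sigma_p(\cosh2K'-W^+_{\{p\}})/\sinh2K'$. For a midplane, stop when only its two adjacent layers remain. ∎

*Proof of Theorem 1.* Let $\mu=\int\mu_\xi\,d\xi$ be the decomposition into pure phases. By uniqueness, it is invariant under the periods of $\mu$. Take $R\Gamma$ to consist of periods and integrate (5), applied to $\mu_\xi$. There are of order $\rho^3$ equal terms, so $\int\mu_\xi(D)^2d\xi=0$ for every current.

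Let $u$ be a local observable that is odd under reflection in a wall, layer or midplane. Lemma 4 and (9) give

$$\int|\mu_\xi(u)|\,d\xi\le\mu(|E|)\le C_ue^{-\lambda}$$

for every $\lambda$. Hence $\mu_\xi(u)=0$ almost surely. Countably many such $u$ suffice to test invariance under $N$. ∎

Theorem 2 requires three further estimates. From now on $\mu$ is periodic, and hence $N$-invariant. Write $\bar u_M=M^{-1}\sum_{z=0}^{M-1}\tau_{ze}u$.

**Lemma 5.** *Let $u$ have range $r$ with $|u|\le1$. If $u$ is odd under a wall reflection, then $\mu(\bar u_M^2)\le C_rM^{-\kappa}$ for some $\kappa=\kappa(r)\in(0,1]$. If $u$ is odd under a layer or midplane reflection, then*

$$\mu\Big(\Big|\sum_{x\in\Gamma}c_x\tau_xu\Big|^2\Big)\le C_r\sum_x|c_x|^2 .$$

*Proof.* By splitting the sums into cosets, we may use only translates by $R\Gamma$, with $R=R(r)$ large. Distinct translates of the decomposition in Lemma 4 are then separated, so

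$$\mu\big((u_i-E_i)(u_j-E_j)\big)=\mu(D_iD_j)\qquad(i\ne j).$$

If $E=0$, the second assertion follows from (6).

For a wall, (9) gives $\mu(u_iu_j)\le\mu(D_iD_j)+C_re^{-\lambda}$. By (6), the average of $M$ translates has second moment at most $(1+e^{2C_r\lambda})/M+C_re^{-\lambda}$. For large $M$, choose $\lambda=\ln M/(1+2C_r)$. ∎

The next lemma supplies reflection positivity for differently oriented walls in a single state, which the torus does not provide. A variational selection of this kind is also used in Refs. [12].

**Lemma 6.** *If $\theta$ is a wall or layer reflection and the local observable $F$ is supported strictly on one side, then $\mu(F^*\,\theta F)\ge0$.*

*Proof.* By reflection invariance it suffices to treat real $F$. We may assume that the plane contains the origin. By Theorem 1 the periodic Gibbs states form a compact convex set. Those with the asserted positivity form a closed convex subset $\mathcal R$.

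By (9), (10) and reflection invariance, a periodic state is determined by its values on observables $B=\sum f_i(W^+_{S_i}+W^-_{S_i})$. By the separation theorem, it therefore suffices to find, for each such $B$, a state $\mu'\in\mathcal R$ with $\mu'(B)\ge\mu(B)$.

Multiply the torus weight by $\prod_{x\in R\Gamma}(1+t\tau_xB)$, with $R$ large, $t>0$ small, and $L$ a multiple of $6R$. The new weight is positive and reflection invariant. By (4), the factors belonging to the two planes fixed by $\theta$ insert positive definite matrices $Q,Q'$. The new average of $F\,\theta F$ is thus a positive multiple of $\operatorname{Tr}(QM_FQ'M_F^\top)\ge0$, where $M_F$ is the sum over one open half of the torus with $F$ inserted.

Take a subsequential limit $\mu_t$ as $L\to\infty$. The Gibbs variational principle [14], applied to the original and perturbed interactions, gives

$$\mu_t\big(\ln(1+tB)\big)\ge\mu\big(\ln(1+tB)\big).$$

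Divide by $t$ and let $t\downarrow0$ along a convergent subsequence. The limit is the required $\mu'$. ∎

Let $\rho_u(dk)$ be the spectral measure of the horizontal translates $\tau_x\bar u_M$, with $x\in\mathbb Zn_1+\mathbb Zn_2$. Let $dk$ be normalized uniform measure on the dual torus.

**Lemma 7.** *If $u$ has range $r$, $|u|\le1$, and $u$ is odd under reflection in a wall normal to $n_1$ or $n_2$, then $\rho_u\le C_rM^{-\kappa}dk$ for some $\kappa=\kappa(r)\in(0,1]$.*

*Proof.* Let the wall be normal to $n_1$. It is parallel to the primitive vector $3a_1=n_1+2n_2$. For a finite complex combination $g=\sum_mc_m\tau_{3ma_1}\bar u_M$, put $G(j)=\mu(g^*\tau_{jn_1}g)$.

The observable $\tau_{jn_1}g$ is minus the mirror image of $g$ in a wall halfway between them. Lemma 6 therefore gives $G(j)\le0$ for $|j|\ge j_0=j_0(r)$. Since $G$ is positive definite, its Fejér sums are nonnegative and $|G(j)|\le G(0)$. Consequently

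$$\sum_j|G(j)|\le4j_0G(0).$$

This bounds the spectral density of $G$ for every choice of the $c_m$. The image of $\rho_u$ under $k\mapsto(3k\cdot a_1,k\cdot n_1)$ is thus at most $4j_0$ times the product of its first marginal and uniform measure.

Let $\mathcal A_i$ average a measure over the circle subgroup $\{k:3k\cdot a_i\in2\pi\mathbb Z\}$. The map above is two-to-one, with kernel in the first circle, so

$$\rho_u\le8j_0\,\mathcal A_1\rho_u. \tag{13}$$

For walls normal to $n_2$, the same holds with $\mathcal A_2$.

Put $s(k)=|1-e^{ik\cdot n_2}|^2$. On each coset of the first circle, $k\cdot n_2$ is uniformly distributed. Choose $\delta=\delta(r)>0$ so that $\{s\le\delta\}$ occupies a fraction at most $1/(16j_0)$ of each coset. Splitting $\rho_u$ along this set and using (13) gives

$$\mathcal A_1\rho_u\le\tfrac12\mathcal A_1\rho_u+\delta^{-1}\mathcal A_1(s\rho_u).$$

Write $\tau_{n_2}=\theta'\theta$, where $\theta,\theta'$ are reflections in adjacent walls near the origin. Then

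$$u-\tau_{n_2}u=(u-\theta u)+(\theta u-\theta'\theta u)=u'+u'' \tag{14}$$

is a sum of two observables odd for walls normal to $n_2$. Hence

$$s\rho_u\le2(\rho_{u'}+\rho_{u''})\le C_r\,\mathcal A_2(\rho_{u'}+\rho_{u''}).$$

Combining these bounds, $\rho_u\le C_r\mathcal A_1\mathcal A_2(\rho_{u'}+\rho_{u''})$. The two circles generate the torus, so the last measure is uniform. Lemma 5 bounds its total mass. ∎

*Proof of Theorem 2.* Subtract the mean from $F$, and let $\varrho(dk,d\omega)$ be the spectral measure of its $\Gamma$-translates.

As in (14), $F-\tau_eF$ is the sum of an observable odd for a layer and one odd for a midplane. Lemma 5 gives

$$\sin^2(\omega/2)\,\varrho\le C_r\,dk\,d\omega . \tag{15}$$

Similarly, (14) and Lemma 7 apply to $F-\tau_{n_i}F$ for $i=1,2$, and give $|k|^2\rho_F\le C_rM^{-\kappa}dk$. Take $M=\lfloor1/w\rfloor$ with $w\le\frac12$. The squared Fourier multiplier of the vertical average is bounded below on $|\omega|\le w$, so

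$$\varrho\big(|k|>w,\ |\omega|\le w\big)\le C_rw^\kappa\ln(1/w). \tag{16}$$

Letting $w\to0$ shows that the plane $\omega=0$ has no mass away from $k=0$. It has none at $k=0$, because an invariant pure phase is ergodic. With (15), this proves the assertion about the structure factor.

By (15), the region $|k|\le w$, $w/2<|\omega|\le w$ has mass at most $C_rw$. Add (16) and sum over $w,w/2,w/4,\dots$ to obtain $\varrho(|\omega|\le w)\le C_rw^{\kappa/2}$. For any set $\Delta$ of small volume $|\Delta|$, the choice $w=|\Delta|^{1/4}$ then gives

$$\varrho(\Delta)\le C_r\big(w^{\kappa/2}+|\Delta|/w^2\big)\le C_r|\Delta|^{\kappa/8}.$$

For $v\in\Gamma\setminus\{0\}$, take $\Delta$ to be the set where $(k,\omega)\cdot v$ is within $J^{-1/2}$ of $2\pi\mathbb Z$. Outside this set, the squared multiplier for an average of $J$ translates along $v$ is at most $C/J$. Therefore

$$\mu\Big(\Big|J^{-1}\sum_{i=0}^{J-1}\tau_{iv}F\Big|^2\Big)\le C_rJ^{-\kappa/16}. \tag{17}$$

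By symmetry we may assume that the plane in the theorem is the $j$th wall normal to $n_1$, or the $j$th layer, with $j$ large and positive. Its reflection is $\theta_j=\tau_{jv}\theta_0$, with $v=n_1$ or $v=2e$ respectively.

Put $h(j)=\mu(F\,\theta_jF)$. Lemma 6 gives $h(j)\ge0$ for $j\ge j_0(r)$. The associated Cauchy–Schwarz inequality, applied to $\tau_{\pm v}F$, gives $h(j)^2\le h(j-2)h(j+2)$ for $j\ge j_0+2$. Being bounded, $h$ is therefore nonincreasing along each parity.

Thus $h(j)$ is at most the average of $h(j-2i)$ over $0\le i<j/4$. Equation (17), applied to $\theta_0F$, bounds this average by $C_rj^{-\kappa/32}$. A last use of Cauchy–Schwarz gives

$$|\mu(FH)|^2\le h(j)\,\mu(H\,\theta_jH)\le h(j)$$

for local $H$, and then for all bounded $H$ by approximation. This proves (2) with $a=\kappa/64$. ∎

The uniformity of (2) has a direct consequence at a transition. Any limit of periodic pure phases, along temperatures tending to $T_N>0$, still satisfies (2). It is therefore ergodic and, by Theorem 1, pure. In particular, if the periodic Gibbs state is unique just above $T_N$, then at $T_N$ there is a fully symmetric pure phase whose correlations obey a power-law bound.

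The axial bound (15) also requires $\eta\ge0$ for any local observable whose structure factor scales isotropically as $|q|^{-2+\eta}$ about a peak. For a single spin this much already follows from Ref. [10]. The central values in Ref. [3] give $\eta=2-\gamma/\nu\simeq-0.09$ and are incompatible with it.

To summarize, periodic equilibrium states of the STL Ising antiferromagnet have no period-two, bond-nematic, incommensurate or irregularly frozen order at any positive temperature. Every local order parameter, however many spins it involves, transforms under $D_6$. The possibilities are listed in Table I, and the only faithful one is the two-component field of Berker *et al.* A new universality class therefore cannot be attributed to an overlooked order parameter of larger symmetry.

These results stop short of a proof of $XY$ universality. They do not establish the existence or continuity of the transition, and the exponent $a$ in (2) is far below the expected value $1+\eta\simeq1.04$ for the spin.

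---

---

**TABLE I.** The nontrivial irreducible order parameters allowed by Theorem 1. The last column is the standard Landau–Wilson assignment and is not proved here.

| Transforms as | Components | Wave vector | Under spin reversal | Landau–Wilson model |
|---|---|---|---|---|
| $\Psi$ | 2 | zone corner | odd | $XY$ with sixfold anisotropy |
| $\Psi^2$ | 2 | zone corner | even | three-state Potts |
| $\operatorname{Re}\Psi^3$ | 1 | 0 | odd | Ising |
| $\operatorname{Im}\Psi^3$ | 1 | 0 | odd | Ising |
| $\operatorname{Im}\Psi^6$ | 1 | 0 | even | Ising |
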